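\documentclass[11pt, onecolumn]{IEEEtran}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\thesection}{\arabic{section}}

\begin{document}

\title{\Large The Trace Complexity of Substring Density Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-mer density map of a binary string $s$ records roughly where each length-$k$ substring occurs in $s$.
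It is known that $\ep^{-2}\cdot\poly(n)$ traces determine this map up to error $\ep$ when $k=O(\log n)$ and the deletion probability $p$ is below $1/2$.
We show that, for every $p<1$ and $\gamma>0$, any entry can be estimated from $2^{O(k)}\ep^{-2\kappa-\gamma}$ traces, where $\kappa=\max\{1,p/(1-p)\}$, whatever the length of $s$.
Beyond an initial segment of $\poly(2^k,1/\ep)$ positions, the optimal number of traces is $\Theta(\ep^{-2})$ for every $p<1$.
Inside this segment, no estimator avoids a factor $2^{\Omega(k)}$, and none achieves the rate $\ep^{-2}$ when $p$ is close to $1$.
The exponent $2\kappa$ is optimal among estimators that average a function of a single trace.
\end{abstract}

\section{Introduction}

Trace reconstruction asks for an unknown source string $s\in\{0,1\}^n$, given $T$ independent traces of it.
A trace is what remains of $s$ after each bit is deleted independently with a known probability $p$.
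The problem goes back to Batu et al.~\cite{BKKM}.
For fixed $p$, quasipolynomially many traces are now known to be enough~\cite{BVW,OAIup}, and polynomially many are not~\cite{OAIlow}.
This makes it natural to ask which features of $s$ can be learned at a lower cost.

One such feature is the \emph{$k$-subword deck}, the multiset of length-$k$ substrings (or $k$-mers) of $s$.
Mazooji and Shomorony~\cite{MS} introduced a refinement that also carries positional information.
Let $q=1-p$. For $x\in\{0,1\}^k$ and $i\ge1$, define
\begin{align}
K_{s,x}[i]=\sum_{j=1}^{n-k+1}h(i,j)\,\one\{s[j:j+k-1]=x\},\qquad h(i,j)=\binom{j-1}{i-1}q^{i-1}p^{j-i}.
\end{align}
The \emph{$k$-mer density map} $K_s$ collects these numbers for all $x$ and all $i\le n-k+1$.
The main theorem of~\cite{MS} states that, if $p<1/2$ and $k=c\log n$, an entry can be estimated with error $\ep$ and failure probability $\delta$ from $O(\ep^{-2}n^{\beta_c(p)}\log(2/\delta))$ traces.
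The degree given there simplifies to
\begin{align}
\beta_c(p)=3+2c\log\frac1{1-2p}. \label{eq:beta}
\end{align}

This leaves open whether $p<1/2$ is needed, and which of the factors in the bound are unavoidable.
We give an estimator for all $p<1$ whose trace complexity does not involve $n$.
For all positions beyond a threshold that depends only on $p$, $k$ and $\ep$, we find the trace complexity up to a constant factor.
We then prove that the earlier positions are harder for every estimator.
For $p<1/2$, our bounds show that the best possible degree in~\eqref{eq:beta} is $\Theta(c)$ for $c\le1$.

\subsection{Related work}

Burudgunte, Valiant and Wang~\cite{BVW} proved that $\exp((\log n)^{O(1)})$ traces suffice to reconstruct $s$, and OpenAI~\cite{OAIup} lowered this to $\exp((\log n)^{3+o(1)})$.
These results determine $K_s$ exactly, and they are stronger than ours when $k$ or $\log(1/\ep)$ exceeds a large power of $\log n$.
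They do not give a polynomial bound for $k=O(\log n)$.
Cheng et al.~\cite{CGLSZ} showed that two distinct strings can have density maps at distance $\exp(-\tilde\Omega(n^{1/5}))$.
That limits what can be deduced from the map, whereas we study the cost of estimating it.

Chen, De, Lee, Servedio and Sinha~\cite{CDLSS} recover the $k$-subword deck for every $p<1$ from $(n(2/q)^k)^{O(1/q)}$ traces.
They count occurrences of $x$ with gaps and analytically continue the resulting generating function.
Rubinstein~\cite{Rub} handles position-dependent multi-bit statistics for $p\ge1/2$.
Our estimator starts from the same gapped counts.
Some polynomial bound for the density map with $p\ge1/2$ can presumably be extracted from these methods, although we have not seen one stated.
The new features of Theorem~\ref{thm:upper} are the exponent of $\ep$ and the absence of $n$.

The exponent $2\max\{1,p/q\}$ also governs lossy population recovery, as shown by Polyanskiy, Suresh and Wu~\cite{PSW}; see also~\cite{MoSa,DOS}.
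Our use of complex analysis follows that literature.
Truncating an alternating series at a Poisson index is an idea of Orlitsky, Suresh and Wu~\cite{OSW}.

The lower bound for the subword deck in~\cite{MS} is $\Omega(n)$.
The larger lower bounds for trace reconstruction, due to Holden and Lyons~\cite{HL}, Chase~\cite{Chase} and OpenAI~\cite{OAIlow}, move defects within an alternating string.
They are not designed to change the counts of short substrings.
From these papers we take the alternating background and the device of hiding blocks~\cite{HL}.
Nested Prouhet patterns~\cite{AS} and multilinear moment bounds also drive the proof in~\cite{OAIlow}.
Our additional ingredient is a family of strings indexed by a Boolean cube, whose two parity classes have different substrings but nearly the same traces.

\subsection{Notation}

Strings are indexed from $1$, $|y|$ is the length of $y$, and $y^r$ is $r$ copies of $y$.
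A trace of $s$ is denoted by $\tilde S$, and $\log$ is in base $2$.
Constants may depend on $p$ unless they are called absolute.
Since $q\,h(i,j)$ is the probability that bit $j$ is the $i$th retained bit, we have $\sum_jh(i,j)\le1/q$.

An \emph{averaging estimator} has the form $\frac1T\sum_{t}f(\tilde S_t)$. The estimator of~\cite{MS} is of this type.
Let $T_p(n,k,\ep)$ be the least number of traces from which each fixed entry $K_{s,x}[i]$ can be estimated, by any method and for every $s\in\{0,1\}^n$, with error less than $\ep$ and with probability at least $2/3$.

We write $d_H^2(P,P')=\sum_y(\sqrt{P(y)}-\sqrt{P'(y)})^2$.
The $T$-fold products of $P$ and $P'$ have total variation distance at most $\sqrt T\,d_H$, and every test between them errs with probability at least $\frac14(1-d_H^2/2)^{2T}$ under one of the two.
The likelihood ratio of $\Bin(g,a)$ to $\Bin(g+1,a)$ has variance $a/((1-a)(g+1))$.
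Hence the $\ell_1$ and Hellinger distances between these two laws are at most
\begin{align}
\sqrt{a/((1-a)(g+1))}. \label{eq:bin}
\end{align}

\section{Main Results}

To state the bounds, let
\begin{align}
\kappa=\max\Big\{1,\frac pq\Big\}\quad\text{and}\quad R_k=\frac1q\Big(16+\frac{16}k\ln\frac1{q\ep}\Big)^k .
\end{align}
For each fixed $\gamma>0$ we have $R_k\le2^{O(k)}\ep^{-\gamma}$.
For fixed $k$, $R_k$ is polylogarithmic in $1/\ep$.
The following theorem is proved in Section~\ref{sec:est}.

\begin{theorem}\label{thm:upper}
Suppose $0<p<1$, $2\le k\le n$ and $\ep,\delta\in(0,1)$.
There is an averaging estimator such that $|\hat K_{s,x}[i]-K_{s,x}[i]|<\ep$ with probability at least $1-\delta$ whenever
\begin{align}
T\ge\tfrac12\,(R_k/\ep)^{2\kappa}\ln(2/\delta).
\end{align}
If $p<1/2$, then $T\ge2(1-2p)^{-2k}\ep^{-2}\ln(2/\delta)$ also suffices.
With $\delta/(n2^k)$ in place of $\delta$, the same bounds give $\|\hat K_s-K_s\|_\infty<\ep$.
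\end{theorem}

For $p<1/2$, this removes the term $3$ from~\eqref{eq:beta}.
For $k=O(\log n)$ and $\ep\ge1/\poly(n)$, it gives $\poly(n)$ traces and arithmetic operations at every $p<1$.
Choosing the candidate whose map is closest to $\hat K_s$ then extends Corollary~1 of~\cite{MS}.

\begin{cor}
Suppose $p<1$ and $k=O(\log n)$. If the density maps of the strings in $\mathcal A\subset\{0,1\}^n$ are pairwise at distance at least $1/\poly(n)$, then any $s\in\mathcal A$ can be identified with high probability from $\poly(n)$ traces.
\end{cor}

\vspace{2mm}
\noindent{\bf The optimal rate away from the start:\;}
At later positions, the number of traces needed does not depend on $k$, and nothing changes at $p=1/2$.

\begin{theorem}\label{thm:bulk}
Suppose $0<p<1$, $k\ge2$, $\ep,\delta\in(0,1)$, and
\begin{align}
i\ge i_0:=\frac{k^2}{pq^2}\,(R_{k+1}/\ep)^{4\kappa}.
\end{align}
Then $K_{s,x}[i]$ can be estimated with error less than $\ep$, with probability at least $1-\delta$, from $Cq^{-2}\ep^{-2}\ln(2/\delta)$ traces, where $C$ is absolute.
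Conversely, if $\ep$ is small enough in terms of $p$, $\delta\le1/8$, $k\le n/2$ and $i_0\le i\le qn/4$, then every such estimator for $x=1^k$ needs $\Omega(\ep^{-2}\ln(1/\delta))$ traces.
\end{theorem}

For example, if $k=o(\log n)$ and $\ep=n^{-o(1)}$, the rate $\ep^{-2}$ is attained at all but the first $n^{o(1)}$ positions.

\vspace{2mm}
\noindent{\bf Lower bounds for arbitrary estimators:\;}
Theorem~\ref{thm:bulk} cannot be extended to all positions.
The next result is proved in Section~\ref{sec:low}. We have not optimized the constant $2.02$.

\begin{theorem}\label{thm:lower}
For every $p\in(0,1)$ there are $C_p\ge2$ and $\ep_p>0$ with the following property.
Suppose $\ep<\ep_p$, $n\ge\ep^{-2}$ and $C_p\log(1/\ep)\le k\le n/2$.
Then there are $s,s'\in\{0,1\}^n$ and a $k$-mer $x$ that occurs in $s$ but not in $s'$, such that $\|K_{s,x}-K_{s',x}\|_\infty>2\ep$ and no test distinguishes $s$ from $s'$ with probability $2/3$ using at most $\ep^{-2.02}$ traces.
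In particular,
\begin{align}
T_p(n,k,\ep)>\ep^{-2.02}.
\end{align}
Moreover, there is an absolute $p_0<1$ such that, for $p\ge p_0$, the same holds for all $3\le k\le n/2$.
\end{theorem}

Taking $\ep=2^{-k/C_p}$ and comparing with Theorem~\ref{thm:upper} gives part (a) below. Taking $\ep=n^{-1/2}$ gives part (b).

\begin{cor}
(a) For $p<1/2$, we have $\sup_{n,\ep}\ep^2\,T_p(n,k,\ep)=2^{\Theta(k)}$ as $k\to\infty$.
For $k=c\log n$ with $c\le1$, the least degree $\beta$ for which $O(\ep^{-2}n^\beta)$ traces always suffice is $\Theta(c)$.

(b) For every $p\in(0,1)$, $C_p\log n\le k\le n/2$ and large $n$, recovering the $k$-subword deck requires $n^{1.01}$ traces.
For $p\ge p_0$, this is already true for $k=3$.
\end{cor}

Among averaging estimators, the exponent in Theorem~\ref{thm:upper} is exact for every $p>1/2$.
The proof is in the appendix.

\begin{theorem}\label{thm:avg}
Fix $p>1/2$ and $k\ge2$, let $x=1^k$, and let $\ep\to0$ with $n\ge2\ln^8(1/\ep)$.
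If an averaging estimator of $K_{s,x}[1]$ has mean squared error at most $\ep^2$ for every $s\in\{0,1\}^n$, then $T\ge\ep^{-2p/q+o(1)}$.
\end{theorem}

Thus no averaging estimator achieves this error with $\ep^{-2}\cdot\poly(n)$ traces for any $p>1/2$.
We have not determined whether some other estimator does so for $k=O(\log n)$ and $p\ge1/2$.
By Theorem~\ref{thm:upper} and~\cite{OAIup}, that question only concerns $\ep$ between $\exp(-(\log n)^{3+o(1)})$ and $n^{-\omega(1)}$.
For $p>1/2$ and $i<i_0$, the exact exponent of $\ep$ for arbitrary estimators also remains open.

\section{An Estimator for Every Deletion Probability}\label{sec:est}

In this section we prove Theorem~\ref{thm:upper} and the upper bound in Theorem~\ref{thm:bulk}.
Fix $x\in\{0,1\}^k$.
For a string $y$, let $N_u(y;i)$ count the tuples $i=t_1<\dots<t_k\le|y|$ with $y[t_l]=x[l]$ for all $l$ and $t_k-t_1=k-1+u$.
These are the occurrences of $x$ that start at $i$ and skip $u$ bits.
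We have $N_u\le c_k(u):=\binom{u+k-2}{u}$, and $\sum_uc_k(u)z^u=(1-z)^{-(k-1)}$.

Given real weights $w_0,w_1,\dots$, we average the statistic
\begin{align}
f_i(y)=q^{-k}\sum_{u\ge0}w_uN_u(y;i) \label{eq:f}
\end{align}
over the traces. The counts $N_u$ can be computed by dynamic programming in polynomial time.
Let $\bar w_m=\E\,w_{\Bin(m,q)}$.

\begin{lemma}\label{lem:mean}
For every source string $s$, of any length, and all $i$ and $y$,
\begin{align*}
\big|\E f_i(\tilde S)-K_{s,x}[i]\big|\le\frac1q\sum_{m\ge0}c_k(m)\,\big|\bar w_m-\one\{m=0\}\big|,\qquad |f_i(y)|\le q^{-k}\sum_{u\ge0}c_k(u)|w_u| .
\end{align*}
\end{lemma}

\begin{IEEEproof}
Each tuple counted in $\tilde S$ comes from a tuple in $s$ that starts at some $j$ and skips some number $m$ of bits.
A given tuple in $s$ is retained and starts at position $i$ of the trace with probability $q\,h(i,j)\,q^{k-1}$.
Independently, $\Bin(m,q)$ of its skipped bits are retained.
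Therefore
\begin{align*}
\E f_i(\tilde S)=\sum_jh(i,j)\sum_m\bar w_mN_m(s;j).
\end{align*}
Since $K_{s,x}[i]=\sum_jh(i,j)N_0(s;j)$, both bounds follow from $N_u\le c_k(u)$ and $\sum_jh(i,j)\le1/q$.
\end{IEEEproof}

The weights $w_u=(-p/q)^u$ give $\bar w_m=\one\{m=0\}$, and this is the unbiased estimator of~\cite{MS}.
For $p<1/2$, Lemma~\ref{lem:mean} gives $|f_i|\le q^{-1}(1-2p)^{-(k-1)}\le(1-2p)^{-k}$.
The traces are independent, so Hoeffding's inequality proves the second bound in Theorem~\ref{thm:upper}.

For $p\ge1/2$ these weights do not decay.
We therefore truncate the binomial expansion of $(-p/q)^u=(1-1/q)^u$ at a Poisson index:
\begin{align}
w_u=\sum_{v=0}^u\binom uv\Big(-\frac1q\Big)^v\Pr\big(\mathrm{Poisson}(\lambda)\ge2k-1+v\big). \label{eq:w}
\end{align}
Here $\lambda>4k$ is the solution of $(e\lambda/k)^ke^{-\lambda/2}=q\ep$.
It exists because the left side equals $(4/e)^k>1$ at $\lambda=4k$ and then decreases to $0$.

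\begin{lemma}\label{lem:weights}
With $B_k=\frac\ep4(R_k/\ep)^\kappa$, the weights~\eqref{eq:w} satisfy
\begin{align*}
\sum_mc_k(m)\,\big|\bar w_m-\one\{m=0\}\big|\le\frac{q\ep}3\qquad\text{and}\qquad\sum_uc_k(u)|w_u|\le q^kB_k .
\end{align*}
\end{lemma}

\begin{IEEEproof}
Let $g(\omega)=e^{\lambda(\omega-1)}\omega^{-(2k-1)}/(\omega-1)$.
Write $\int_\sigma$ for the upward integral along $\operatorname{Re}\omega=\sigma$, divided by $2\pi\sqrt{-1}$.
For $\sigma>1$, we have $\int_\sigma e^{\lambda\omega}\omega^{-b-1}d\omega=\lambda^b/b!$.
Expanding $1/(\omega-1)$ in powers of $1/\omega$ then shows that $\int_\sigma g(\omega)\omega^{-v}d\omega$ is the probability in~\eqref{eq:w}.
Hence, for $\sigma>1$,
\begin{align}
w_u=\int_\sigma g(\omega)\Big(1-\frac1{q\omega}\Big)^ud\omega,\qquad \bar w_m=\int_\sigma g(\omega)\Big(1-\frac1{\omega}\Big)^md\omega . \label{eq:contour}
\end{align}
The second integrand has residue $\one\{m=0\}$ at $\omega=1$ and is $O(|\omega|^{-2})$ in vertical strips.
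So the second integral, taken over a line with $0<\sigma<1$, equals $\bar w_m-\one\{m=0\}$.

Let $\tau=k/\lambda\le1/4$ and $a\in\{1,q\}$.
If $\operatorname{Re}\omega=\sigma\ge\frac1{2a}+\tau$, then
\begin{align*}
1-\Big|1-\frac1{a\omega}\Big|\ge\frac12\Big(1-\Big|1-\frac1{a\omega}\Big|^2\Big)=\frac{2a\sigma-1}{2a^2|\omega|^2}\ge\frac\tau{a|\omega|^2}.
\end{align*}
Thus $\sum_uc_k(u)|1-1/(a\omega)|^u\le(a|\omega|^2/\tau)^{k-1}$.
By Cauchy--Schwarz, the integral of $1/(|\omega||\omega-1|)$ along the line is at most $\pi/\sqrt{\sigma|\sigma-1|}$.
For $\sigma\neq 1$ we obtain
\begin{align}
\sum_uc_k(u)\,\Big|\int_\sigma g(\omega)\Big(1-\frac1{a\omega}\Big)^ud\omega\Big|\le\Big(\frac a\tau\Big)^{k-1}\frac{e^{\lambda(\sigma-1)}}{2\sqrt{\sigma|\sigma-1|}} . \label{eq:line}
\end{align}

First take $a=1$ and $\sigma=\frac12+\tau$, so that $\sigma(1-\sigma)\ge3/16$.
The right side of~\eqref{eq:line} is at most $\frac{2\tau}{\sqrt3}(e/\tau)^ke^{-\lambda/2}\le q\ep/3$, which is the first claim.

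Next take $a=q$ and $\sigma=\frac{1+\kappa}2+\tau$.
This is allowed because $\frac{1+\kappa}2=\max\{1,\frac1{2q}\}$.
Now $\sigma(\sigma-1)\ge\tau$, and the right side of~\eqref{eq:line} is at most
\begin{align*}
q^{k-1}\frac{\sqrt\tau}2\,(e/\tau)^ke^{\lambda(\kappa-1)/2}\le q^k\,\frac\ep4\,e^{\lambda\kappa/2}.
\end{align*}
It remains to check that $e^{\lambda/2}=(e\lambda/k)^k/(q\ep)$ is at most $R_k/\ep$.
Put $y=\lambda/k$ and $t=\frac1k\ln\frac1{q\ep}$.
Then $y/2=\ln(ey)+t\le y/4+\ln4+t$, so $ey\le16(1+t)$, as required.
\end{IEEEproof}

By Lemmas~\ref{lem:mean} and~\ref{lem:weights}, $f_i$ has bias at most $\ep/3$ and $|f_i|\le B_k$.
By Hoeffding's inequality, the average of $8B_k^2\ep^{-2}\ln(2/\delta)=\frac12(R_k/\ep)^{2\kappa}\ln(2/\delta)$ copies is within $\ep/2$ of its mean with probability at least $1-\delta$.
A union bound over the at most $n2^k$ entries completes the proof of Theorem~\ref{thm:upper}.

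For large $i$, neighboring entries of the map are almost equal, so a single trace supplies many samples.

\begin{IEEEproof}[Proof of the upper bound in Theorem~\ref{thm:bulk}]
In~\eqref{eq:f}, use the weights that Lemma~\ref{lem:weights} provides for $k+1$, and let $B=B_{k+1}$.
Since $c_k\le c_{k+1}$, each $f_l=f_l(\tilde S)$ has bias at most $\ep/3$ and $|f_l|\le B$.
Let
\begin{align*}
b=\lceil kB^2\rceil\qquad\text{and}\qquad X=\frac1b\sum_{l=i}^{i+b-1}f_l .
\end{align*}

The function $q\,h(l,\cdot)$ is the law of the time $J$ of the $l$th success in Bernoulli$(q)$ trials.
The variable $J-l$ has mean $lp/q$ and variance $lp/q^2$, and $h(l+1,j)/h(l,j)=q(j-l)/(pl)$.
Hence
\begin{align*}
|K_{s,x}[l+1]-K_{s,x}[l]|\le\frac1q\,\E\Big|\frac{q(J-l)}{pl}-1\Big|\le\frac1{q\sqrt{pl}} .
\end{align*}
For $i\ge i_0$ we have $(b-1)/(q\sqrt{pi})\le\ep/3$, and so $|\E X-K_{s,x}[i]|\le2\ep/3$.

Let $\mathcal F_l$ be generated by the positions in $s$ of the first $l$ retained bits.
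Given $\mathcal F_{l-1}$, the part of $\tilde S$ from position $l$ on is a trace of a known suffix of $s$.
Applying Lemma~\ref{lem:mean} to that suffix shows that $\mu_l=\E[f_l\mid\mathcal F_{l-1}]$ satisfies $|\mu_l|\le1/q+\ep/3\le2/q$.

Let $\xi_l=f_l-\mu_l$, so that $|\xi_l|\le2B$ and $\E\xi_l^2\le B^2$.
For $v\ge1$, both $\mu_l$ and the terms of $f_l$ with $u+k\le v$ are $\mathcal F_{l+v-1}$-measurable.
They are therefore uncorrelated with $\xi_{l+v}$.
Using $(u+k-1)c_k(u)=(k-1)c_{k+1}(u)$, we get
\begin{align*}
\sum_{v\ge1}|\E\,\xi_l\xi_{l+v}|\le2Bq^{-k}\sum_u(u+k-1)c_k(u)|w_u|\le2(k-1)B^2 .
\end{align*}
The average of the $b$ variables $\xi_l$ thus has second moment at most $4kB^2/b\le4$, and $\E X^2\le16/q^2$.
By Chebyshev's inequality, the mean of $O(q^{-2}\ep^{-2})$ copies of $X$ differs from $\E X$ by less than $\ep/3$ with probability at least $3/4$.
The median of $O(\ln(2/\delta))$ such means has the required accuracy.
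\end{IEEEproof}

\section{A Lower Bound for Arbitrary Estimators}\label{sec:low}

In this section we prove Theorem~\ref{thm:lower}.
The two strings are alternating except for a sparse set of defects, and the $k$-mer $x$ detects two defects at one particular distance.
We arrange the defects at several scales so that all large terms in the difference of the trace laws cancel.

\vspace{2mm}
\noindent{\bf Blocks and patterns:\;}
Our strings are concatenations of the \emph{background} block $01$ and the \emph{defect} block $0$, and we measure lengths in blocks.
Let $\rho=1-p^3$.
The trace of either block is empty with probability more than $p^3$, so it can be generated in two steps.
With probability $1-\rho$ the block is hidden.
Otherwise it emits one symbol from $\{\varnothing,0,1,01\}$, with law $Z$ for the background and law $Z'$ for a defect.
Since $Z$ has full support, $Z'=(1+\phi)Z$ for a bounded function $\phi$ with mean zero under $Z$.
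The \emph{report} is the list of emitted symbols.
It determines the trace, so it is enough to bound distances between reports.

Signed measures on lists form an algebra under concatenation, and the $\ell_1$ norm $\|\cdot\|$ is submultiplicative.
The report laws of the two blocks are
\begin{align*}
\sA=(1-\rho)+\rho Z\qquad\text{and}\qquad\sD=\sA+\sE,\quad\text{where }\sE=\rho\phi Z .
\end{align*}
We identify a string with its report law, which is the product of the laws of its blocks.
By~\eqref{eq:bin},
\begin{align}
\|\sA^g(\sA-1)\|\le C/\sqrt{g+1},\qquad\text{and also}\qquad\|\sA-1\|\le2\rho\le6q . \label{eq:smooth}
\end{align}

For a nonempty set $U=\{u_1<\dots<u_d\}\subset\{1,\dots,N\}$, let $\Pi_U$ be the product of $N$ factors with $\sE$ at the positions in $U$ and $\sA$ elsewhere.
A \emph{pattern} of length $N$ is a formal combination $Y=\sum_Ua_U\Pi_U$.
Its \emph{weight} is
\begin{align*}
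\nu(Y)=\sum_U|a_U|\,C_1^{|U|}\prod_{l=1}^{|U|-1}(u_{l+1}-u_l)^{-1/4},
\end{align*}
where $C_1$ is a large constant fixed by the next lemma.
Expanding $\sD=\sA+\sE$ writes every string of length $N$ as $\sA^N$ plus a pattern, which we call its pattern.

Call a report length $J$ \emph{typical} if $|J/N-\rho|\le\rho(1-\rho)/2$.
For every string, the report length is $\Bin(N,\rho)$, so it is atypical with probability $e^{-\Omega(N)}$.

\begin{lemma}\label{lem:gap}
Suppose all sets $U$ in the pattern $Y$ lie in $[N/4,3N/4]$.
On reports of any typical length $J$, the density $g$ of $Y$ with respect to $\sA^N$ satisfies
\begin{align*}
\|g\|_{L^{16}(Z^{\otimes J})}\le CN^{-1/4}\nu(Y).
\end{align*}
\end{lemma}

\begin{IEEEproof}
By the triangle inequality we may take $Y=\Pi_U$ with $|U|=d$.
Then
\begin{align*}
g(y_1,\dots,y_J)=\sum_{t_1<\dots<t_d}c_t\,\phi(y_{t_1})\cdots\phi(y_{t_d}),
\end{align*}
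where $c_t$ is the probability that a uniform $J$-subset of $\{1,\dots,N\}$ has $u_l$ as its $t_l$th element for every $l$.

A uniform $J$-subset is a Bernoulli$(J/N)$ subset conditioned on an event of probability $\Omega(N^{-1/2})$.
The event that defines $c_t$ prescribes the number of elements in each of the $d+1$ gaps of $U$.
In a gap of $a$ positions, a prescribed number has probability at most $C/\sqrt{a+1}$.
The two outer gaps have length $\Omega(N)$, and $\sum_tc_t\le1$.
Therefore
\begin{align*}
\sum_tc_t^2\le\max_tc_t\le C^{d+1}N^{-1/2}\prod_{l<d}(u_{l+1}-u_l)^{-1/2}.
\end{align*}
Burkholder's inequality~\cite{Bur} gives $\|\sum_t\Delta_t\|_{16}^2\le C\sum_t\|\Delta_t\|_{16}^2$ for martingale differences $\Delta_t$.
Grouping the terms of $g$ by $t_d$ and inducting on $d$ yields $\|g\|_{16}^2\le(C\|\phi\|_\infty^2)^d\sum_tc_t^2$.
The lemma follows if $C_1$ is large enough.
\end{IEEEproof}

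\begin{lemma}\label{lem:slots}
Consider a product of $M$ \emph{slots} $\sA^\Lambda Y_i\sA^\Lambda$.
Each $Y_i$ is either a pattern, or a string whose pattern has weight at most $\sigma$, where $M\sigma\Lambda^{-1/4}\le1/2$.

(a) If every $Y_i$ is a string, the pattern of the product has weight at most $2M\sigma$.

(b) If exactly two of the $Y_i$ are patterns, with weights $\nu_1$ and $\nu_2$, the product is a pattern of weight at most $2\nu_1\nu_2\Lambda^{-1/4}$.

(c) If at least $G$ slots lie between those two, the bound in (b) can be multiplied by $G^{-1/4}+M\sigma\Lambda^{-1/4}$.
\end{lemma}

\begin{IEEEproof}
Expand each string as background plus pattern.
A term with patterns in $d$ slots has weight at most $\Lambda^{-(d-1)/4}$ times the product of their weights.
Summing with $(1+\sigma\Lambda^{-1/4})^M\le1+2M\sigma\Lambda^{-1/4}\le2$ gives (a) and (b).
In (c), a term with no pattern between the two given ones has a gap of at least $G\Lambda$ there, and gains a factor $G^{-1/4}$.
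All other terms contain a third pattern, so their total weight is at most $\nu_1\nu_2\Lambda^{-1/4}\cdot2M\sigma\Lambda^{-1/4}$.
\end{IEEEproof}

\vspace{2mm}
\noindent{\bf The construction:\;}
Let $m$ be a large integer, and set
\begin{align*}
(\Lambda_1,\dots,\Lambda_5)=(m^{19},m^{39},m^{79},m^{159},m^{319}),\qquad G=m^{32},\qquad r=2000 .
\end{align*}
Note that $\Lambda_{t+1}=m\Lambda_t^2$.
Let $L=\lfloor\gamma\log m\rfloor$, let $\cH\subset\mathbb F_2^L$ be the subgroup of vectors of even Hamming weight, and let $W=|\cH|^r$.

We write $X\lesssim Y$ for $X\le CW^{C_0}Y$, where $C$ depends only on $p$, and $C_0$ is an absolute constant that does not depend on $\gamma$.
This notation is used finitely many times.
We fix $\gamma>0$ so small that $W^{C_0}\le m^{0.01}$ in all of them.

Next, fix an absolute $\beta\in(0,1)$ such that $(8\beta^{1/8})^L\le m^{-1000}$ for large $m$.
By~\eqref{eq:smooth}, there is an integer $b=b(p)\ge0$ with $\|\sA^b(\sA-1)\|\le\beta$.
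If $p\ge p_0:=1-\beta/6$, we take $b=0$.

Write each $j\in\{0,\dots,W-1\}$ with $r$ digits in base $|\cH|$.
Identify the digits with the elements of $\cH$, with $0$ as the zero vector, and let $y_j\in\cH$ be the sum of the digits of $j$.
For $v\in\mathbb F_2^L$ of Hamming weight $|v|$, and $0\le t\le3$, define the strings
\begin{align*}
V_0(v)&=\sD\,\sA^{bL+|v|}\,\sD\,\sA^{bL+L-|v|},\\
U_t(v)&=\sA^{\Lambda_{t+1}}V_t(v)\sA^{\Lambda_{t+1}},\qquad V_{t+1}(v)=\prod_{j=0}^{W-1}U_t(v+y_j).
\end{align*}
The length $\ell_t$ of $U_t(v)$ does not depend on $v$, and $\ell_t=(2+o(1))\Lambda_{t+1}$.
By Lemma~\ref{lem:slots}(a) and induction, the pattern of $V_t(v)$ has weight $\lesssim1$.
Lemma~\ref{lem:gap} then gives
\begin{align}
\|U_t(v)-\sA^{\ell_t}\|\lesssim\Lambda_{t+1}^{-1/4}\le m^{-4}. \label{eq:near}
\end{align}

We first show that the even and odd vectors give almost the same sum.

\begin{lemma}\label{lem:parity}
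For $0\le t\le3$, we have $\big\|\sum_v(-1)^{|v|}U_t(v)\big\|\le m^{-1000}$.
\end{lemma}

\begin{IEEEproof}
For a measure-valued function $F$ on $\mathbb F_2^L$ and $\theta\ge1$, let
\begin{align*}
\hat F(I)=2^{-L}\sum_v(-1)^{\sum_{i\in I}v_i}F(v),\qquad|F|_\theta=\sum_{I\subset\{1,\dots,L\}}\theta^{|I|}\|\hat F(I)\| .
\end{align*}
This norm is submultiplicative and is invariant under translations of $v$.
We claim that $|V_t|_{\theta_t}\le4^L$, where $\theta_t=\beta^{-1/2^t}$.

We have $V_0(v)=\sD\,(\prod_i\sA^{b+v_i})\,\sD\,(\prod_i\sA^{b+1-v_i})$.
Each of the $2L$ nonconstant factors has norm at most $1+\theta_0\beta/2=3/2$, so the claim holds for $t=0$.

Assume it for $t$, and let $S=U_t-\sA^{\ell_t}$.
Then $|S|_{\theta_t}\le4^L+1\lesssim1$, while $|S|_1\le2^L\max_v\|S(v)\|\lesssim m^{-4}$ by~\eqref{eq:near}.
By Cauchy--Schwarz, $|S|_{\theta_{t+1}}\le(|S|_1|S|_{\theta_t})^{1/2}\lesssim m^{-2}$, which is at most $1/W$ for large $m$.
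Hence $|V_{t+1}|_{\theta_{t+1}}\le(1+1/W)^W\le4^L$, proving the claim.

Finally, the norm in the lemma is at most $2^L\|\hat V_t(\{1,\dots,L\})\|\le8^L\theta_t^{-L}\le(8\beta^{1/8})^L$.
\end{IEEEproof}

The next lemma shows that the cancellation survives when the terms are placed in different slots.

\begin{lemma}\label{lem:cancel}
Let $0\le t\le3$, $\ell=\ell_t$, $\Lambda=\Lambda_{t+2}$ and $X_j=U_t(v+y_j)-U_t(v'+y_j)$.
For all $v,v'$ and every probability measure $Q$,
\begin{align*}
\Big\|\sum_{j=0}^{W-1}\sA^{\Lambda+j\ell}\,QX_jQ\,\sA^{\Lambda+(W-1-j)\ell}\Big\|\lesssim m^{-1000}.
\end{align*}
\end{lemma}

\begin{IEEEproof}
Let $\cL$ and $\cR$ be left and right multiplication by $\sA^\ell$. They are commuting contractions.
Taylor expansion in $\cL-\cR$ gives
\begin{align*}
\cL^j\cR^{W-1-j}=\sum_{a<r}\binom ja(\cL-\cR)^a\cR^{W-1-a}+(\cL-\cR)^r\,\Psi_j(\cL,\cR),
\end{align*}
where the polynomial $\Psi_j$ has nonnegative coefficients that sum to $\binom jr\le W^r$.

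For $a<r$, $\binom ja$ is a sum of functions that each depend on at most $r-1$ digits of $j$.
If $j$ is uniform, any $r-1$ digits are independent of $y_j$.
So $\sum_{j:y_j=y}\binom ja$ has the same value $c_a\le W^r$ for all $y\in\cH$, and
\begin{align*}
\sum_j\binom jaX_j=c_a\sum_{y\in\cH}\big(U_t(v+y)-U_t(v'+y)\big).
\end{align*}
The last sum is zero if $v$ and $v'$ have the same parity.
Otherwise it is, up to sign, the sum in Lemma~\ref{lem:parity}.
The terms with $a<r$ therefore contribute $\lesssim m^{-1000}$.

For the remainder, pair each of the $r$ factors $\cL-\cR$ with $\lfloor\Lambda/r\rfloor$ of the outer copies of $\sA$ on each side.
By~\eqref{eq:smooth}, each resulting operator has norm at most $2\|\sA^{\lfloor\Lambda/r\rfloor}(\sA^\ell-1)\|\le C\ell/\sqrt\Lambda\le Cm^{-1/2}$.
The remainder thus contributes $\lesssim m^{-r/2}=m^{-1000}$.
\end{IEEEproof}

Call a measure \emph{negligible} if its norm is $\lesssim m^{-1000}$.
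Let $\eta_t=(\Lambda_1\cdots\Lambda_t)^{-1/4}$, so that $\eta_0=1$ and $\eta_3=m^{-34.25}$.

\begin{lemma}\label{lem:close}
For $0\le t\le3$ and all $v,v'$, the difference $U_t(v)-U_t(v')$ equals $\sA^{\Lambda_{t+1}}Y\sA^{\Lambda_{t+1}}$ plus a negligible measure, where $Y$ is a pattern of the same length as $V_t$ with $\nu(Y)\lesssim\eta_t$.
\end{lemma}

\begin{IEEEproof}
For $t=0$, take $Y=V_0(v)-V_0(v')$.
For the inductive step, with $X_j$ as in Lemma~\ref{lem:cancel}, write
\begin{align}
V_{t+1}(v)-V_{t+1}(v')=\sum_j\Big(\prod_{i<j}U_t(v+y_i)\Big)X_j\Big(\prod_{i>j}U_t(v'+y_i)\Big). \label{eq:tele}
\end{align}
Replace the factors with $i\ne j$ by $\sA^{\ell_t}$, one at a time.
After multiplication by $\sA^{\Lambda_{t+2}}$ on both sides, the sum that remains is negligible, by Lemma~\ref{lem:cancel} with $Q=1$.

The replacements produce at most $W^2$ error terms.
Each has $X_j$ in one slot, a difference $U_t(\cdot)-\sA^{\ell_t}$ in another, and strings in the rest.
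By induction, at a negligible cost we may replace $X_j$ by a slot that holds a pattern of weight $\lesssim\eta_t$.
By Lemma~\ref{lem:slots}(b), each error term then has weight $\lesssim\eta_t\Lambda_{t+1}^{-1/4}=\eta_{t+1}$.
\end{IEEEproof}

One more step of the same kind would not beat $\ep^{-2}$.
In the last step we gain an extra factor by surrounding the slots with $G$ similar slots on each side.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Fix a vector $v_1$ of odd weight, let $\sB=U_3(v_1)$, and define
\begin{align*}
P=\sA^{\Lambda_5}\,\sB^G\,V_4(0)\,\sB^G\,\sA^{\Lambda_5},\qquad P'=\sA^{\Lambda_5}\,\sB^G\,V_4(v_1)\,\sB^G\,\sA^{\Lambda_5}.
\end{align*}
Both strings have $N=(2+o(1))m^{319}$ blocks and the same number of defects, all in the middle half.
They therefore have the same number $n_0\le5m^{319}$ of bits.

\emph{The difference of the laws.}
Expand $P-P'$ using~\eqref{eq:tele} with $t=3$.
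Lemma~\ref{lem:slots} applies with $M=2G+W$ and $\sigma\lesssim1$, because $M\sigma\Lambda_4^{-1/4}\lesssim m^{-7.75}$.

First replace the factors with $i\ne j$ by $\sB$, one at a time.
Each error term has two slots that hold differences of the kind in Lemma~\ref{lem:close}.
Up to a negligible measure, it is a pattern of weight $\lesssim\eta_3^2\Lambda_4^{-1/4}=m^{-108.25}$.
The sum that remains is
\begin{align*}
\sum_j\sA^{\Lambda_5}\,\sB^j\,\big(\sB^GX_j\sB^G\big)\,\sB^{W-1-j}\,\sA^{\Lambda_5}.
\end{align*}
Now replace the $W-1$ outer copies of $\sB$ by $\sA^{\ell_3}$, one at a time.
What is left is negligible, by Lemma~\ref{lem:cancel} with $Q=\sB^G$.
In each error term, at least $G$ slots separate $X_j$ from $\sB-\sA^{\ell_3}$.
By Lemmas~\ref{lem:close} and~\ref{lem:slots}(c), up to a negligible measure, such a term is a pattern of weight
\begin{align*}
\lesssim\eta_3\Lambda_4^{-1/4}\big(G^{-1/4}+G\Lambda_4^{-1/4}\big)\lesssim m^{-34.25-39.75-7.75}=m^{-81.75}.
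\end{align*}
Altogether, $P-P'=Y+\Gamma$, where $\Gamma$ is negligible and $\nu(Y)\lesssim m^{-81.75}$.
By Lemma~\ref{lem:slots}(a), we also have $P=\sA^N+Y_0$ with $\nu(Y_0)\lesssim m^{32}$.

\emph{The Hellinger distance.}
Let $g$ and $g_0$ be the densities of $Y$ and $Y_0$ with respect to $\sA^N$.
Since $N^{-1/4}\le m^{-79.75}$, Lemma~\ref{lem:gap} gives, for every typical length,
\begin{align*}
\|g\|_{16}\lesssim m^{-161.5}\qquad\text{and}\qquad\|g_0\|_{16}\lesssim m^{-47.75}.
\end{align*}
At each report, considering separately the cases $|\Gamma|\ge|Y|$ and $|\Gamma|<|Y|$ shows that
\begin{align*}
\big(\sqrt P-\sqrt{P'}\big)^2\le\frac{(P-P')^2}{P+P'}\le2|\Gamma|+\min\Big\{2|Y|,\frac{4Y^2}P\Big\}.
\end{align*}
On reports of typical length with $g_0\ge-1/2$, we have $4Y^2/P\le8g^2\sA^N$, and this sums to $\lesssim m^{-323}$.
By Markov's inequality, the other reports of typical length have $\sA^N$-probability at most $m^{-700}$.
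By Cauchy--Schwarz, their total $|Y|$-mass is at most $m^{-350}$.
Atypical lengths have probability $e^{-\Omega(N)}$ under both $P$ and $P'$.
Hence $d_H^2(P,P')\le m^{-322.9}$ for large $m$, and $m^{322.5}$ traces cannot distinguish the two strings with probability $2/3$.

\emph{The density maps.}
The word $x_0=0(01)^{bL}00$ occurs exactly where two defects are separated by $bL$ background blocks.
The string $P$ contains $V_0(0)$, so it contains $x_0$.
The string $P'$ is built only from copies of $V_0(v)$ with $|v|$ odd, and different copies are more than $\Lambda_1>bL$ blocks apart.
So $P'$ does not contain $x_0$.

Given a small $\ep$, choose $m=\lfloor(500\ep^2)^{-1/319}\rfloor$.
Then $n_0\le\ep^{-2}/100$ and $\ep^{-2.02}=O(m^{322.19})\le m^{322.5}$.
Pad both strings on the right with ones to obtain $s,s'\in\{0,1\}^n$.
This does not increase the distance between their trace laws, and it creates no occurrence of $x_0$.

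Suppose $2bL+3\le k\le n/2$.
Let $x$ be the $k$-mer of $s$ that starts at an occurrence $j\le n_0$ of $x_0$.
Then $K_{s',x}=0$, while Chebyshev's inequality for $\Bin(j-1,q)$ gives
\begin{align*}
\max_iK_{s,x}[i]\ge\max_ih(i,j)\ge\frac1{4\sqrt j}>2\ep .
\end{align*}
Finally, $2bL+3\le C_p\log(1/\ep)$ for a suitable $C_p$, and $2bL+3=3$ when $p\ge p_0$.
\end{IEEEproof}

\section{Appendix}

\subsection{Proof of the lower bound in Theorem~\ref{thm:bulk}}

We move the boundary between two runs, as in~\cite{BKKM}.
Let $a=\lfloor i/q\rfloor$ and $v=\lceil C\ep\sqrt i\,\rceil$, and take $s=0^a1^{n-a}$ and $s'=0^{a+v}1^{n-a-v}$.
Since $i\ge i_0\ge\ep^{-4}$, we have $v\le2C\ep\sqrt i\le\sqrt i$ for small $\ep$.
By Stirling's formula, $h(i,j)=\Omega(i^{-1/2})$ for $a<j\le a+\sqrt i$.
For a large enough $C$, it follows that
\begin{align*}
K_{s,x}[i]-K_{s',x}[i]=\sum_{j=a+1}^{a+v}h(i,j)>2\ep .
\end{align*}
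Each trace is determined by two independent binomial counts, each with at least $a$ trials.
By~\eqref{eq:bin} and the triangle inequality, the two trace laws have $d_H=O(v/\sqrt a)=O(\ep)$.
Any test between them errs with probability at least $\frac14e^{-O(T\ep^2)}$, so $T=\Omega(\ep^{-2}\ln(1/\delta))$.

\subsection{Proof of Theorem~\ref{thm:avg}}

Let $\Lambda=\ln(1/\ep)$, $N=\lceil\Lambda^8\rceil$ and $M=\lfloor\Lambda^3\rfloor$.
For $0\le d\le N$, let $s_d$ be $1^{k-1}0^d10^{N-d}$, padded with zeros to length $n$.
Then $K_{s_d,x}[1]=\one\{d=0\}$.

Suppose that $u$ bits of the run $0^d$ and $\ell$ of the $N$ displayed zeros are retained.
Let $\psi(u,\ell)$ be the conditional mean of $f(\tilde S)$, which does not depend on $d$.
The assumption on the mean squared error gives, for every $d$,
\begin{align*}
|\E_d\psi-\one\{d=0\}|\le\ep\qquad\text{and}\qquad\E_d\psi^2\le V:=T\ep^2+4 .
\end{align*}

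Let $e^\lambda=1/(2\Lambda\ep)$ and $\varrho=1-1/\Lambda$, and define real numbers $a_d$ by
\begin{align*}
\sum_{d\ge0}a_d\zeta^d=\exp\Big(2\lambda-\frac{2\lambda}{1-\varrho\zeta}\Big).
\end{align*}
This function has modulus at most $e^\lambda$ for $|\zeta|<1/\varrho$.
So $a_0=1$, $|a_d|\le e^\lambda\varrho^d$ and $\sum_d|a_d|\le1/(2\ep)$.
Consequently,
\begin{align}
\sum_{d\le M}a_d\,\E_d\psi\ge\frac12 . \label{eq:half}
\end{align}

Let $A(\zeta)=\sum_{d\le M}a_d\zeta^d$, and suppose $|\zeta-p|\le q+\Lambda^{-2}$.
Then $\varrho\zeta$ lies in a disk with diameter $[p-q-o(1),1]$, so $\operatorname{Re}\frac1{1-\varrho\zeta}\ge\frac1{2q}-o(1)$.
The terms with $d>M$ sum to $e^{-\Omega(\Lambda^2)}$ at such $\zeta$.
Hence
\begin{align}
|A(\zeta)|\le\ep^{\kappa-1-o(1)}\qquad\text{for }|\zeta-p|\le q+\Lambda^{-2}. \label{eq:small}
\end{align}

The count $\ell$ is $\Bin(N,q)$ for every $d$.
Call it typical if $q'=\ell/N$ is within $\Lambda^{-3}$ of $q$; this fails with probability $e^{-\Omega(\Lambda^2)}$.
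Given $\ell$, the law $\pi_d(u\mid\ell)$ of $u$ is hypergeometric and does not depend on the retention probability.
We may therefore compute it using $q'$.
With $\zeta_l=1-q'+q'z_l$, the coefficient of $z_1^uz_2^{\ell-u}$ in
\begin{align*}
\Phi(z_1,z_2)=\sum_{d\le M}a_d\,\zeta_1^d\zeta_2^{N-d}
\end{align*}
equals $\Pr(\Bin(N,q')=\ell)\sum_{d\le M}a_d\pi_d(u\mid\ell)$, and the probability here is at least $1/(N+1)$.

Let $\ell$ be typical and $|z_1|=|z_2|=1$.
If $|1-\zeta_2|\le\Lambda^{-3}$, then $\Phi=\zeta_2^NA(\zeta_1/\zeta_2)$ and~\eqref{eq:small} applies.
Otherwise $|\zeta_2|^2=1-\frac{1-q'}{q'}|1-\zeta_2|^2\le1-\Lambda^{-6}$, and $|\Phi|\le e^{-\Omega(\Lambda^2)}$.
By Cauchy's estimate, for typical $\ell$ and all $u$,
\begin{align*}
\Big|\sum_{d\le M}a_d\,\pi_d(u\mid\ell)\Big|\le\ep^{\kappa-1-o(1)} .
\end{align*}

If $d$ is uniform on $\{0,\dots,N\}$, then $u$ is uniform on $\{0,\dots,\ell\}$ given $\ell$.
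Thus $\sum_\ell\Pr(\ell)\sum_u|\psi(u,\ell)|\le(N+1)\sqrt V$, and typical $\ell$ contribute at most $\ep^{\kappa-1-o(1)}\sqrt V$ to~\eqref{eq:half}.
By Cauchy--Schwarz, the other values of $\ell$ contribute $e^{-\Omega(\Lambda^2)}\sqrt V$.
It follows that $V\ge\ep^{-2(\kappa-1)+o(1)}$.
Since $\kappa=p/q>1$, this gives $T\ge\ep^{-2p/q+o(1)}$.

\end{document}
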